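\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pd}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{The Dunkl oscillator with an arbitrary quadratic potential:\\ superintegrability, complete symmetry algebra\\ and a billiard obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Dunkl oscillator is studied in any dimension $d$, for any finite reflection group $W$, any non-zero multiplicities and any confining potential of degree two. All its constants of motion are determined, with no bound on their order and no condition imposed at the mirrors. For $d\geqslant 2$, the system is maximally superintegrable if and only if the potential is $W$-invariant and the frequencies are commensurate. For an invariant potential, the Schwinger--Dunkl algebra is the whole symmetry algebra exactly when no multiplicity is an integer; otherwise it is the fixed subalgebra of a non-trivial finite group of automorphisms. For any other potential, the Hamiltonian splits into an invariant part and into blocks that contribute only their energies and a finite group. The proof shows that the leading symbol of a symmetry is an integral of a billiard, and classifies the polynomial integrals of that billiard.
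\end{abstract}

\section{Introduction}
This paper deals with the constants of motion of the Dunkl oscillator. We find all of them, for every finite reflection group, when the potential is an arbitrary confining polynomial of degree two.

A \emph{symmetry} of a Hamiltonian $\cH$ in $d$ dimensions is an operator $S$ such that $[\cH,S]=0$. We call $S_1,\ldots,S_k$ \emph{independent} if the ordered monomials $S_1^{n_1}\cdots S_k^{n_k}$ are linearly independent, and we call $\cH$ maximally \emph{superintegrable} if it has $2d-1$ independent symmetries. The ordinary oscillator has this property when its frequencies are commensurate \cite{JH}, wherever its centre lies and however its axes are oriented. When derivatives are replaced by Dunkl operators \cite{Dunkl89}, the position of the potential relative to the mirrors becomes part of the data.

Genest, Ismail, Vinet and Zhedanov \cite{GIVZ} proved that the isotropic oscillator in the plane with two perpendicular mirrors is superintegrable, and introduced the Schwinger--Dunkl algebra $sd(2)$ of its symmetries. The $2:1$ oscillator was treated in \cite{GVZ} and the group $B_2$ in \cite{Dunkl23}. For the isotropic oscillator and a general reflection group, the analogue of $sd(2)$ was found by Feigin and Hakobyan \cite{FH} and studied further in \cite{BFH}; see also \cite{HLN}. These works construct symmetries for potentials that are invariant under the reflections. They do not decide whether other symmetries exist, nor what happens when the potential is not invariant.

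There are related results for Calogero--Moser operators. Taniguchi \cite{Tan} showed that non-integer couplings force reflection invariance on commuting operators with constant principal symbols. Integer couplings give additional operators, which are described by local conditions at the mirrors and by ad-nilpotency \cite{BEG,BC}. The quotient of $W$ by the reflections with non-integer parameter appears in Simental's work on Harish-Chandra bimodules \cite{Sim}. Our Sections 3 and 4 adapt these ideas. The treatment of non-invariant potentials, which is the main point of the paper, is to our knowledge new.

We answer both of the questions raised above. Each reflection that fails to preserve the potential makes the leading symbol of a symmetry obey the law of elastic reflection at its mirror. The resulting billiard has only the obvious polynomial integrals. This leads to a complete description of the symmetry algebra. For instance, if $W$ is irreducible, then either the potential is $\frac12\omega^2|x|^2$, or every symmetry is a polynomial in the Hamiltonian and in the elements of $W$ that preserve the potential.

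The paper is arranged as follows. The model and the results are presented in Section 2. In Section 3, we place all symmetries in a dynamical algebra that does not depend on the potential. Invariant potentials are handled in Section 4. The classical billiard problem is solved in Section 5 and is applied to the remaining potentials in Section 6. Some elementary facts are gathered in two appendices.

\section{The model and its constants of motion}
\subsection{The Hamiltonian}
Let $\Phi\subset\R^d$ be a root system made of unit vectors, not necessarily spanning $\R^d$. Let $\Phi_+$ be a positive half, and let $W$ be the group generated by the reflections $s_\alpha$. The multiplicities $\mu_\alpha\in\C$ are $W$-invariant. We take them non-zero, since a root of multiplicity zero can be removed without changing the Hamiltonian. The model is
\begin{equation}\label{model}
\cH=-\frac12\sum_{i=1}^d\mathcal D_i^2+V(x),\qquad
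\mathcal D_i=\pd_i+\sum_{\alpha\in\Phi_+}\frac{\mu_\alpha\alpha_i}{\ip{\alpha}{x}}(1-s_\alpha),
\end{equation}
with the potential
\begin{equation*}
V(x)=\tfrac12|\Omega x|^2+\ip{b}{x}.
\end{equation*}
Here $b\in\R^d$, and $\Omega$ is any real positive definite symmetric matrix. Its eigenvalues are the frequencies.

The symmetries are sought among all operators
\begin{equation}\label{class}
S=\sum_{w\in W}S_w\,w,
\end{equation}
where the $S_w$ are differential operators whose coefficients are smooth off the mirrors. The orders are arbitrary, and the coefficients in different chambers need not be related. We write $\cS(\cH)$ for the algebra of the operators \eqref{class} that commute with $\cH$.

Conjugation by $\prod_{\alpha\in\Phi_+}|\ip{\alpha}{x}|^{\mu_\alpha}$ preserves the class \eqref{class} and turns $\mathcal D_i$ into
$\nabla_i=\pd_i-\sum_{\alpha\in\Phi_+}\mu_\alpha\alpha_i\ip{\alpha}{x}^{-1}s_\alpha$. Outside Section 2.4 we work in this gauge, where $\cH=L+V$ and \cite{Dunkl89,Heck}
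\begin{equation}\label{L}
L=-\frac12\sum_i\nabla_i^2=-\frac12\Delta+\sum_{\alpha\in\Phi_+}\frac{\mu_\alpha(\mu_\alpha-s_\alpha)}{2\ip{\alpha}{x}^2},\qquad [L,\nabla_i]=0,\qquad [L,x_i]=-\nabla_i.
\end{equation}
The algebra $\cA$ generated by the $x_i$, the $\nabla_i$ and $W$ is the rational Cherednik algebra \cite{EG}.

\subsection{Broken reflections}
Call a root $\alpha$ \emph{broken} if $V\circ s_\alpha\neq V$. Thus $\alpha$ is unbroken exactly when it is an eigenvector of $\Omega$ orthogonal to $b$. Let $K_\alpha$ be the smallest $\Omega$-stable subspace containing $\alpha$. Join two broken roots $\alpha,\beta$ by an edge if $K_\alpha$ and $K_\beta$ are not orthogonal. For each connected component of this graph, take the sum of the corresponding spaces $K_\alpha$. This gives mutually orthogonal $\Omega$-stable subspaces $E_1,\ldots,E_r$. Let $E_0$ be the orthogonal complement of their sum.

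\begin{lemma}\label{blocks}
Every root lies in one of the spaces $E_0,\ldots,E_r$.
\end{lemma}
\begin{proof}
Let $\alpha$ be an unbroken root that is not orthogonal to $E_j$, with $j\geqslant1$. Since $\alpha$ is an eigenvector, $\ip{\alpha}{\beta}\neq0$ for some broken root $\beta$ of the $j$th component.

If $\beta$ is not an eigenvector, put $\beta'=s_\alpha\beta$. This root is broken, and it has the same non-zero projection as $\beta$ on some eigenspace that does not contain $\alpha$. If $\beta$ is an eigenvector, then $\ip{\beta}{b}\neq0$, and we put $\beta'=s_\beta\alpha$. This root is orthogonal neither to $b$ nor to $\beta$. In both cases $\beta'$ is broken and joined to $\beta$, and $\alpha\in\R\beta+\R\beta'\subset E_j$.
\end{proof}

It follows that $W=W_0\times\cdots\times W_r$ and $\cH=\cH_0+\cdots+\cH_r$, where $\cH_j$ is a Hamiltonian of the form \eqref{model} on $E_j$. The potential of $\cH_0$ is $W_0$-invariant. Let $G$ be the stabilizer of $V$ in $W_1\times\cdots\times W_r$.

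\subsection{The symmetry algebra}
\begin{theorem}\label{main}
For every $W$, $\mu$, $\Omega$ and $b$ as above,
\begin{equation*}
\cS(\cH)=\cS(\cH_0)\otimes\C[\cH_1,\ldots,\cH_r]\otimes\C G.
\end{equation*}
\end{theorem}

To describe the first factor, suppose that $V$ is $W$-invariant. A translation by a $W$-fixed vector makes $b=0$. In coordinates where $\Omega=\mathrm{diag}(\omega_1,\ldots,\omega_d)$, the operators $A_i^{\pm}=(\omega_ix_i\mp\nabla_i)/\sqrt{2\omega_i}$ satisfy $[\cH,A_i^\pm]=\pm\omega_iA_i^\pm$. The ordered monomials in the $A_i^\pm$, multiplied by the elements of $W$, form a basis of $\cA$. Hence the \emph{Schwinger--Dunkl algebra} $sd=\cA\cap\cS(\cH)$ has the basis
\begin{equation}\label{basis}
\prod_i(A_i^+)^{k_i}\prod_i(A_i^-)^{l_i}\,w,\qquad \sum_i\omega_i(k_i-l_i)=0,\quad w\in W.
\end{equation}
For equal frequencies this is the algebra of \cite{GIVZ,FH}.

We shall see that the coefficients of a symmetry are rational in each chamber. Symmetries can therefore be filtered by degree, with $\deg x_i=\deg\pd_i=1$. Let $W'$ be the normal subgroup of $W$ generated by the $s_\alpha$ with $\mu_\alpha\notin\Z$.

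\begin{theorem}\label{inv}
Let $V$ be $W$-invariant. The symmetries of $\cH$ are the time averages of the admissible operators defined in Section 3.3. The group $W/W'$ acts faithfully on $\cS(\cH)$ by automorphisms, with fixed subalgebra $sd$. There is an integer $n_0$ such that, for all $n$,
\begin{equation}\label{bounds}
[W:W']\dim sd_{\leqslant n-n_0}\leqslant\dim\cS(\cH)_{\leqslant n}\leqslant[W:W']\dim sd_{\leqslant n}.
\end{equation}
In particular, $\cS(\cH)=sd$ if and only if no multiplicity is an integer.
\end{theorem}

\begin{corollary}\label{count}
For a general $V$, let $\ell$ be the dimension of the $\mathbb Q$-vector space spanned by the frequencies of $\cH_0$. The maximal number of independent symmetries of $\cH$ is
\begin{equation*}
2\dim E_0-\ell+r.
\end{equation*}
For $d\geqslant2$, the Hamiltonian $\cH$ is maximally superintegrable if and only if $V$ is $W$-invariant and its frequencies are commensurate.
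\end{corollary}

\subsection{The model in the plane}
Take the group $\{1,R_x,R_y,R_xR_y\}$ of \cite{GIVZ}, with multiplicities $\mu_x,\mu_y\neq0$, and
\begin{equation*}
V=\tfrac12(\omega_1^2x^2+2\theta xy+\omega_2^2y^2)+b_1x+b_2y.
\end{equation*}
The number of independent symmetries is as follows:
\begin{equation*}
\begin{array}{|l|c|}
\hline
\theta\neq0&1\\
\theta=0,\ b\neq0&2\\
\theta=0,\ b=0,\ \omega_1/\omega_2\notin\mathbb Q&2\\
\theta=0,\ b=0,\ \omega_1/\omega_2\in\mathbb Q&3\\
\hline
\end{array}
\end{equation*}
In the first line, every symmetry is a polynomial in $\cH$ and, if $b=0$, in $R_xR_y$. For the isotropic oscillator, $sd(2)$ is the complete symmetry algebra if and only if $\mu_x,\mu_y\notin\Z$.

As an example, let $\mu_x=1$. On functions that are even in $x$, the isotropic Hamiltonian is conjugate by $|x|$ to the one with $\mu_x=0$. Transporting the angular momentum of the latter gives the first-order symmetry
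\begin{equation*}
\mathrm{sgn}(x)\Big(x\mathcal D_y-y\pd_x-\frac yx\Big)(1+R_x),
\end{equation*}
which does not belong to $sd(2)$.

\section{The dynamical algebra}
In this section we study the set
\begin{equation*}
\cF=\{S\text{ of the form \eqref{class}}:\ (\ad L)^NS=0\text{ for some }N\}.
\end{equation*}
It is an algebra, and it contains $\cA$ by \eqref{L}. We show that it contains every symmetry, and we characterize it by conditions at the mirrors.

\subsection{Matrix form and symbols}
Fix a chamber $C$ and identify a function $\psi$ with the vector $\Psi_g(x)=\psi(gx)$, where $g\in W$ and $x\in C$. The operators \eqref{class} become all the matrix differential operators $(S_{g,g'})$ on $C$. An element $w\in W$ becomes the permutation matrix with ones in the positions $(wg,g)$. The potential becomes the diagonal matrix with entries $V_g=V\circ g$, and
\begin{equation*}
L=-\frac12\Delta+U,\qquad U=\sum_{\alpha\in\Phi_+}\frac{\mu_\alpha(\mu_\alpha-\rho(s_\alpha))}{2\ip{\alpha}{x}^2},\qquad(\rho(w)\Psi)_g=\Psi_{gw}.
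\end{equation*}
The symbol $S(x,\xi)$ is obtained by placing the derivatives on the right and replacing $\pd$ by $i\xi$.

Put $\delta=\prod_{\alpha\in\Phi_+}\ip{\alpha}{x}$, and let $\cR$ be the algebra of matrix operators with coefficients in $\C[x,\delta^{-1}]$. Such operators extend from $C$ to the complement of the mirrors. The symbol of $S\in\cR$ is a finite sum of components $S^{[m]}$, homogeneous of degree $m$ in $(x,\xi)$. The largest $m$ that occurs is the \emph{degree} of $S$, and the corresponding component is the \emph{leading symbol}. In the Leibniz formula for the symbol of a product, each pair of derivatives $\pd_\xi,\pd_x$ lowers the degree by two. In particular, $\ad L$ does not raise the degree.

The group $W$ acts on $\cR$ by the automorphisms
\begin{equation*}
(\gamma_wS)_{g,g'}(x,\xi)=S_{gw,g'w}(w^{-1}x,w^{-1}\xi).
\end{equation*}
An operator is fixed by $\gamma$ exactly when its coefficients in \eqref{class} are given by the same rational functions in all chambers. Thus $\gamma$ fixes $\cA$, and the $\gamma$-invariant homogeneous polynomial matrices are exactly the leading symbols of elements of $\cA$.

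\subsection{Rationality of the symmetries}
\begin{proposition}\label{rat}
One has $\cS(\cH)\subset\cF\subset\cR$.
\end{proposition}
\begin{proof}
Let $\mathsf E=x\cdot\pd_x$. Call an operator \emph{finite} if it is annihilated by a non-zero polynomial in $\ad\mathsf E$. This is the same as asking that its coefficients be annihilated by a non-zero polynomial in $\mathsf E$. The finite operators form an algebra that contains $\cH$.

We claim that $S$ is finite whenever $[\cH,S]$ is. Let $\sigma$ be the part of the symbol of $S$ of highest order $m$ in $\xi$. The part of order $m+1$ in $[\cH,S]$ is $-i\xi\cdot\pd_x\sigma$, so it is annihilated by some $P(\mathsf E)\neq0$. Then $\xi\cdot\pd_xP(\mathsf E-1)\sigma=0$, and $P(\mathsf E-1)\sigma$ is a polynomial by Lemma \ref{killing} of Appendix B. Hence $\sigma$ is finite. We subtract it from $S$ and obtain the claim by induction on $m$.

A symmetry is therefore a finite sum of generalized eigenvectors $S_\nu$ of $\ad\mathsf E$, with eigenvalues $\nu$. If $V^{(2)}$ and $V^{(1)}$ are the homogeneous parts of $V$, the equation $[\cH,S]=0$ gives
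\begin{equation*}
[L,S_\nu]=-[V^{(2)},S_{\nu-4}]-[V^{(1)},S_{\nu-3}].
\end{equation*}
By induction on $\mathrm{Re}\,\nu$, the right-hand side is in $\cF$, and so is $S_\nu$. This proves the first inclusion.

If $f\in\cF$ has order zero, then $(\xi\cdot\pd_x)^Nf=0$ for some $N$, so $f$ is a polynomial matrix. Now let $S\in\cF$ have order $m$. Basic invariants $u_1,\ldots,u_d$ of $W$ are scalar matrices belonging to $\cA$. Their Jacobian is a constant multiple of $\delta$ \cite{Hum}, so we can write $S=\sum_If_I\pd_u^I$. For $|I|=m$, the matrix $I!f_I$ is an iterated commutator of $S$ with the $u_i$. It lies in $\cF$ and is thus a polynomial. The operators $\pd_u^I$ are $W$-invariant, with coefficients in $\C[x,\delta^{-1}]$. Expressing the $\pd_i$ through the $\nabla_i$ shows that $\delta^{2M}\pd_u^I\in\cA$ for large $M$. Consequently
\begin{equation*}
\delta^{2M}S-\sum_{|I|=m}f_I\,\delta^{2M}\pd_u^I
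\end{equation*}
is an element of $\cF$ of order less than $m$. Induction on $m$ gives $S\in\cR$.
\end{proof}

\subsection{The conditions at a mirror}
Fix a root $\alpha$, and put $s=s_\alpha$ and $\mu=\mu_\alpha$. Write $x=t\alpha+y$ and $\xi=\tau\alpha+\eta$, with $y,\eta\perp\alpha$. For $\epsilon=\pm1$, let $\Pi_\epsilon=\frac12(1+\epsilon\rho(s))$. Expanding the coefficients of $S\in\cR$ in Laurent series in $t$ gives
\begin{equation}\label{laurent}
\Pi_{\epsilon'}S\,\Pi_\epsilon=\sum_{j\geqslant j_0}\sum_I t^j\,p^{\epsilon'\epsilon}_{jI}(t\pd_t;y)\,\pd_y^I,
\end{equation}
where the matrices $p^{\epsilon'\epsilon}_{jI}(a;y)$ are polynomial in $a$ and rational in $y$. We call $j$ the weight of a term. To each term $p=p^{\epsilon'\epsilon}_{jI}$ we attach the function
\begin{equation*}
\phi(a)=p(a;y)\,\frac{\chi_{\epsilon'}(a+j)}{\chi_\epsilon(a)},\qquad
\chi_\epsilon(a)=\frac{1}{\Gamma\big(\frac{\epsilon\mu-a}{2}\big)\,\Gamma\big(\frac{1-\epsilon\mu-a}{2}\big)}.
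\end{equation*}
We say that $S$ is \emph{admissible along $\alpha$} if all these functions are entire in $a$, and \emph{admissible} if this holds for every root. Appendix A shows that each of these conditions asks that $p$ vanish, or that it be divisible by an explicit polynomial in $a$.

The operator $t^jp(t\pd_t)$ sends $t^a/\chi_\epsilon(a)$ to $\phi(a)\,t^{a+j}/\chi_{\epsilon'}(a+j)$. The functions attached to a product are therefore finite sums of products of shifts and $y$-derivatives of those attached to the factors. Hence the admissible series \eqref{laurent} form an algebra.

The automorphism $\gamma_s$ multiplies a term of \eqref{laurent} by $(-1)^j\epsilon\epsilon'$. By Appendix A, we have the following three facts.
\begin{itemize}
\item[(A1)] A $\gamma_s$-invariant term of weight $j\geqslant0$ is admissible. If $\mu\in\Z$, so is every term of weight $j>2|\mu|$.
\item[(A2)] If $\mu\notin\Z$, an operator that is admissible along $\alpha$ is fixed by $\gamma_s$.
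\item[(A3)] A non-zero admissible term has $\deg_ap\geqslant-j$.
\end{itemize}
The operator $L$ is admissible. Indeed, its part of weight $-2$ is
\begin{equation*}
L_\alpha=-\frac12\pd_t^2+\frac{\mu(\mu-\rho(s))}{2t^2},
\end{equation*}
for which $p(a)=-\frac12(a-\epsilon\mu)(a-1+\epsilon\mu)$ and $\phi=-2$. The remainder $L-L_\alpha$ is $\gamma_s$-invariant and has non-negative weights.

\begin{lemma}\label{poles}
Let $S$ be admissible, of degree at most $n$. Then $S^{[m]}$ has a pole of order at most $(n-m)/2$ along each mirror. In particular, $S^{[n]}$ and $S^{[n-1]}$ are polynomials. For $m=n$ and $m=n-1$, and for every root,
\begin{equation}\label{residue}
\mu\,\big[\rho(s),S^{[m]}\big]\Big|_{t=0}=2i\tau\,\big(tS^{[m-2]}\big)\Big|_{t=0}.
\end{equation}
\end{lemma}
\begin{proof}
Split each $p$ in \eqref{laurent} into parts that are homogeneous in $y$. These parts are again admissible. A part of degree $e$ in $y$ and of degree $k$ in $a$ contributes the monomials $t^{j+l}\pd_t^l\pd_y^I$ with $l\leqslant k$. They have degree $m=j+2l+e+|I|$. The one with $l=k$ is present and cannot cancel, so $m\leqslant n-2(k-l)$. By (A3), the order of the pole is $-j-l\leqslant k-l\leqslant(n-m)/2$.

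The operator $[L,S]$ is also admissible and of degree at most $n$. For $m\in\{n,n-1\}$, its component of degree $m-2$ is
\begin{equation*}
-i\xi\cdot\pd_xS^{[m-2]}-\tfrac12\Delta_xS^{[m]}+[U,S^{[m]}],
\end{equation*}
where the last bracket is a commutator of matrices. This component and $S^{[m-2]}$ have at most simple poles. The vanishing of the coefficient of $t^{-2}$ is \eqref{residue}.
\end{proof}

\begin{proposition}\label{adm}
The algebra $\cF$ consists exactly of the admissible elements of $\cR$. The spaces $\cF_{\leqslant n}$ are finite-dimensional, and they vanish for $n<0$. The subgroup $W'$ acts trivially on $\cF$, and $\cF^W=\cA$.
\end{proposition}
\begin{proof}
To see that the elements of $\cF$ are admissible, it suffices to show that $S$ is admissible along $\alpha$ whenever $[L,S]$ is. Suppose not. Let $j$ be the lowest weight at which admissibility fails, and subtract from $S$ the terms of lower weight. The part of weight $j-2$ of $[L,S]$ is then the commutator of $L_\alpha$ with the part of weight $j$ of $S$. Thus $\phi(a)-\phi(a-2)$ is entire for each function $\phi$ of weight $j$. Since $\phi$ has no pole when $\mathrm{Re}\,a$ is large and negative, it has no pole at all. This is a contradiction.

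Conversely, let $S$ be admissible of degree $n$. Dilations preserve admissibility, so we may assume that $[\mathsf E,S]=\nu S$. If $(\ad L)^NS\neq0$, then by Lemma \ref{poles} its leading symbol is a polynomial with $\deg_x-\deg_\xi=\nu-2N$ and $\deg_x+\deg_\xi\leqslant n$. This is impossible for $2N>n+\nu$.

The assertion on $\cF_{\leqslant n}$ holds because leading symbols are polynomials, and the one on $W'$ is (A2). Finally, the leading symbol of $S\in\cF^W$ is that of an element of $\cA$. Subtracting this element and arguing by induction on the degree gives $S\in\cA$.
\end{proof}

\section{Invariant potentials and the Schwinger--Dunkl algebra}
In this section we prove Theorem \ref{inv}. We take $V$ invariant and $b=0$, so that the potential is a scalar matrix. Put
\begin{equation}\label{flow}
h=\tfrac12\big(|\xi|^2+|\Omega x|^2\big),\qquad X=\xi\cdot\pd_x-\Omega^2x\cdot\pd_\xi.
\end{equation}

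\subsection{Time averages}
Each root lies in an eigenspace of $\Omega$. For the eigenspace with eigenvalue $\omega$, the corresponding parts $L_\omega$ of $L$ and $|x_\omega|^2$ of $|x|^2$ generate a copy of $\mathfrak{sl}_2$ in $\cA$. These copies commute with each other, and their adjoint actions preserve the finite-dimensional spaces $\cF_{\leqslant n}$. The Hamiltonian is the sum of the semisimple elements $L_\omega+\frac12\omega^2|x_\omega|^2$. Hence $\ad\cH$ is diagonalizable on $\cF$. It acts on leading symbols as $-iX$, so its eigenvalues are real.

The time average
\begin{equation*}
\overline S=\lim_{T\to\infty}\frac1T\int_0^Te^{iu\ad\cH}S\,du
\end{equation*}
thus exists for every $S\in\cF$, and it is the projection onto the kernel of $\ad\cH$. By Propositions \ref{rat} and \ref{adm}, this kernel is $\cS(\cH)$. The group $W/W'$ acts on it through $\gamma$, with fixed subalgebra $\cA\cap\cS(\cH)=sd$.

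\subsection{The additional symmetries}
Let $N=[W:W']$, and let $c_1,\ldots,c_N$ be the constant diagonal matrices given by the indicator functions of the cosets of $W'$. The action $\gamma$ permutes them simply transitively modulo $W'$. A $W'$-invariant matrix $\sigma$ is uniquely of the form $\sum_kc_k\sigma_k$ with $W$-invariant $\sigma_k$, namely $\sigma_k=\sum_{w\in W/W'}\gamma_w(c_k\sigma)$.

If $\sigma$ is the leading symbol of a symmetry, the $\sigma_k$ are polynomials annihilated by $X$. They are therefore combinations of leading symbols of the operators \eqref{basis}. This gives the upper bound in \eqref{bounds}.

Choose an integer $M$ larger than all the $|\mu_\alpha|$. By (A1), the matrices $c_k\delta^{2M}$ are admissible. Their time averages $T_k$ are symmetries with leading symbols $c_kQ$, where $Q$ is the average of $\delta^{2M}$ along the classical flow. This flow is quasi-periodic and $\delta^{2M}\geqslant0$, so $Q\neq0$. The group $W/W'$ permutes the $T_k$ simply transitively, and hence acts faithfully. Comparison of leading symbols shows that the map $(B_k)\mapsto\sum_kT_kB_k$ is injective on $sd^{\,N}$. This gives the lower bound in \eqref{bounds}, with $n_0=2M|\Phi_+|$.

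Finally, $W'=W$ if and only if no multiplicity is an integer. Indeed, the product of the $\ip{\alpha}{x}$ over the positive roots of integer multiplicity is fixed by $W'$, and changes sign under the reflection in any of these roots. Theorem \ref{inv} is proved. \qed

\section{The billiard problem}
This section is purely classical. We keep the notation \eqref{flow}, now with an arbitrary $\Omega$, and the coordinates $t,\tau,y,\eta$ attached to a unit vector $\alpha$. Put $K=K_\alpha$, and let $h_K$ be the part of $h$ that depends on $K\times K$. A polynomial in $(x,\xi)$ is called \emph{$K$-radial} if it is a polynomial in $h_K$ and the coordinates on $K^\perp\times K^\perp$. Throughout, $\lambda$ is real.

\subsection{An oblique mirror}
An integral of the billiard with wall $t=0$ is a function that is conserved by the flow and whose restriction to the wall is even in $\tau$. We shall expand such functions near the glancing set $t=\tau=0$. The ratio $2/3$ that appears below is the one familiar from the theory of glancing rays \cite{Laz,Mel}, but no result of that theory is needed.

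\begin{proposition}\label{billiard}
Suppose that $\alpha$ is not an eigenvector of $\Omega$. Let $\sigma$ be a complex polynomial with $X\sigma=i\lambda\sigma$.
\begin{itemize}
\item[(a)] If $\sigma|_{t=0}$ is even in $\tau$ and $\sigma|_{t=\tau=0}=0$, then $\sigma=0$.
\item[(b)] If $\sigma|_{t=0}$ is odd in $\tau$, then $\sigma=0$.
\item[(c)] If $\sigma|_{t=0}$ is even in $\tau$, then $\sigma$ is $K$-radial.
\end{itemize}
\end{proposition}
\begin{proof}
Write $\Omega^2\alpha=a\alpha+v$, where $v\perp\alpha$ and $v\neq0$. Put $f=\ip{v}{y}$ and $\dot f=\ip{v}{\eta}$. Let $h'$ be the restriction of $h$ to $t=\tau=0$, let $X'$ be its Hamiltonian vector field, and put $D=X'-i\lambda$. Then $X'f=\dot f$ and
\begin{equation}\label{split}
X-i\lambda=(\tau\pd_t-f\pd_\tau)+D-at\pd_\tau-t\,v\cdot\pd_\eta.
\end{equation}

(a) Give $\tau$ the weight $1$ and $t$ the weight $2$. The four terms of \eqref{split} have weights $-1,0,1,2$. Suppose that $\sigma\neq0$, and let $\sigma_m$ be its part of lowest weight, so that $m>0$. Work over $\C(y,\eta)$ in the variables $\tau$ and $e=\tau^2+2ft$. The first term of \eqref{split} then becomes $-f\pd_\tau$. It annihilates $\sigma_m$, so $m=2j$ and $\sigma_m=c\,e^j$. Here $c\neq0$ is a polynomial in $(y,\eta)$, since it is the coefficient of $\tau^m$ in $\sigma|_{t=0}$.

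At the next weight, using $2t=(e-\tau^2)/f$, we get
\begin{equation*}
f\pd_\tau\sigma_{m+1}=\Big(Dc+jc\,\frac{\dot f}{f}\Big)e^j-jc\,\frac{\dot f}{f}\,e^{j-1}\tau^2.
\end{equation*}
The polynomial $\sigma_{m+1}$ is odd in $\tau$, so it is found by integrating from $\tau=0$. By hypothesis it vanishes at $t=0$, that is, at $e=\tau^2$. This gives
\begin{equation*}
3fDc+2j\dot fc=0.
\end{equation*}
Write $c=f^lc_1$, with $c_1$ not divisible by $f$. Then $3fDc_1+(3l+2j)\dot fc_1=0$. Since $j>0$, it follows that $f$ divides $\dot fc_1$, which is false.

(b) Apply (a) to $\sigma^2$.

(c) Write $\sigma=\sum\sigma_{jk}t^j\tau^k$, so that $\sigma_{01}=\sigma_{03}=0$. Put $\sigma_0=\sigma_{00}$ and $u=\sigma_{02}$. The coefficients of $1,\tau,\tau^2$ and $t$ in $(X-i\lambda)\sigma=0$ give
\begin{equation*}
D\sigma_0=0,\qquad\sigma_{10}=2fu,\qquad\sigma_{11}=-Du,\qquad D\sigma_{10}-f\sigma_{11}=v\cdot\pd_\eta\sigma_0.
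\end{equation*}
In terms of the Poisson bracket, it follows that
\begin{equation}\label{key}
3fDu+2\dot fu=\{f,\sigma_0\}.
\end{equation}

The field $X'$ belongs to a positive definite oscillator, so it is diagonalizable on polynomials with imaginary eigenvalues. Decompose
\begin{equation*}
f=\sum_\nu f_\nu,\quad X'f_\nu=i\nu f_\nu,\qquad u=\sum_\kappa u_\kappa,\quad Du_\kappa=i\kappa u_\kappa,
\end{equation*}
keeping only non-zero terms. The set of the $\nu$ is symmetric, and its maximum $\omega$ is positive. Equation \eqref{key} reads
\begin{equation*}
\sum_{\nu,\kappa}i(3\kappa+2\nu)f_\nu u_\kappa=\sum_\nu\{f_\nu,\sigma_0\}.
\end{equation*}
The terms on the left have $D$-eigenvalues $i(\nu+\kappa)$, and those on the right have $D$-eigenvalues $i\nu$. If the largest $\kappa$ were positive, the non-zero term $i(3\kappa+2\omega)f_\omega u_\kappa$ would be the only one with its eigenvalue on either side. For the same reason, the smallest $\kappa$ cannot be negative. Hence $Du=0$, and
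\begin{equation}\label{prop}
\{f_\nu,\sigma_0\}=2u\,\{f_\nu,h'\}\qquad\text{for every }\nu.
\end{equation}

Let $K'=K\cap\alpha^\perp$. This is the smallest subspace that contains $v$ and is stable under the compression of $\Omega^2$ to $\alpha^\perp$. The $f_\nu$ have the same span as the forms $X'^kf$, and so they span all linear forms on $K'\times K'$. Thus \eqref{prop} says that $d\sigma_0=2u\,dh'$ in the directions of $K'\times K'$. With the variables $\zeta\in K^\perp\times K^\perp$ fixed, $\sigma_0$ is therefore constant on the level sets of $h'$, which are connected ellipsoids. Hence $\sigma_0=P(h_K|_{t=\tau=0},\zeta)$ for some polynomial $P$.

Since $D\sigma_0=0$, the polynomial $P(h_K,\zeta)$ is annihilated by $X-i\lambda$. It is even in $\tau$, and it agrees with $\sigma$ on $t=\tau=0$. By (a), it equals $\sigma$.
\end{proof}

\subsection{A mirror perpendicular to an axis}
The next lemma will serve when a root is broken only by the linear term of the potential.

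\begin{lemma}\label{displaced}
Suppose that $\Omega\alpha=\omega\alpha$. Let $\sigma$ and $\sigma'$ be polynomials annihilated by $X-i\lambda$.
\begin{itemize}
\item[(a)] If $\sigma|_{t=0}=0$, then $\sigma=0$.
\item[(b)] If $\pd_t\sigma=\sigma'$ on $t=0$, then $\sigma$ is $K$-radial.
\end{itemize}
\end{lemma}
\begin{proof}
(a) If $\sigma=t^l\sigma_1$ with $l\geqslant1$, then $l\tau\sigma_1+t(X-i\lambda)\sigma_1=0$, so $t$ divides $\sigma_1$. Thus $\sigma$ is divisible by every power of $t$.

(b) The field $X'$ commutes with $X$, with $\pd_t$ and with restriction to $t=0$. We may therefore assume that $\sigma$ and $\sigma'$ lie in one eigenspace of $X'$. Then, for one $k\geqslant0$ and one choice of sign,
\begin{equation*}
\sigma=(\omega t\pm i\tau)^kP(h_K,y,\eta),\qquad\sigma'=(\omega t\pm i\tau)^kP'(h_K,y,\eta).
\end{equation*}
On $t=0$, the polynomial $\pd_t\sigma=k\omega(\pm i\tau)^{k-1}P$ has the parity of $k-1$ in $\tau$, whereas $\sigma'$ has the parity of $k$. Hence $kP=0$.
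\end{proof}

\section{Non-invariant potentials}
In this section we prove Theorem \ref{main} and Corollary \ref{count}. Symmetries could arise from products of raising and lowering operators belonging to different blocks, so such operators must be excluded as well.

\subsection{The case $E_0=0$}
\begin{proposition}\label{noladder}
Suppose that $E_0=0$. If $S\in\cF$ is non-zero and $[\cH,S]=\lambda S$ with $\lambda\in\R$, then $\lambda=0$ and $S\in\C[\cH_1,\ldots,\cH_r]\otimes\C G$.
\end{proposition}
\begin{proof}
Let $n$ be the degree of $S$, and let $\sigma=S^{[n]}$. Let $h_j$ be the part of $h$ that depends on $E_j\times E_j$.

\emph{Step 1: the entries of $S$.} The $(g,g')$ entry of the equation for $S$ reads
\begin{equation}\label{entry}
(V_g-V_{g'})S_{g,g'}-i\big(\xi\cdot\pd_x-\pd_xV_{g'}\cdot\pd_\xi\big)S_{g,g'}-\lambda S_{g,g'}+[U,S]_{g,g'}=\cdots,
\end{equation}
where the omitted terms have degree at most $\deg S_{g,g'}-2$. The term $[U,S]$ has degree at most $n-2$. If $V_g\neq V_{g'}$, the factor $V_g-V_{g'}$ has degree one or two. Therefore
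\begin{equation}\label{off}
\deg S_{g,g'}\leqslant n-3\qquad\text{whenever }V_g\neq V_{g'}.
\end{equation}
In particular, the only entries of $\sigma$ that can be non-zero are the $\sigma_{g,wg}$ with $w\in G$.

Now let $V_g=V_{g'}$. Let $X_g$ be the vector field of $h\circ g$, and let $z_g$ be the point where $V_g$ is minimal. The components of degrees $n$ and $n-1$ of \eqref{entry} show that
\begin{equation}\label{eigen}
\sigma_{g,g'}\quad\text{and}\quad S^{[n-1]}_{g,g'}+z_g\cdot\pd_x\sigma_{g,g'}\quad\text{are annihilated by }X_g-i\lambda.
\end{equation}
Both are polynomials, by Lemma \ref{poles}.

\emph{Step 2: the reflection law.} Fix $w\in G$ and a broken root $\alpha$, with reflection $s$. We show that $\sigma_{1,w}$ is $K_\alpha$-radial. Since $V_s\neq V_w$, we have $S^{[n-2]}_{s,w}=0$ by \eqref{off}. As $\mu_\alpha\neq0$, the $(s,w)$ entry of \eqref{residue} gives
\begin{equation}\label{law}
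\sigma_{1,w}=\sigma_{s,ws}\qquad\text{on }t=0.
\end{equation}

Suppose first that $\alpha$ is not an eigenvector of $\Omega$. By \eqref{eigen}, the two polynomials
\begin{equation*}
\sigma_\pm(x,\xi)=\sigma_{1,w}(x,\xi)\pm\sigma_{s,ws}(sx,s\xi)
\end{equation*}
are annihilated by $X-i\lambda$. By \eqref{law}, their restrictions to $t=0$ are respectively even and odd in $\tau$. Proposition \ref{billiard} shows that $\sigma_-=0$ and that $\sigma_{1,w}=\sigma_+/2$ is $K_\alpha$-radial.

Suppose next that $\alpha$ is an eigenvector. Then $X_s=X$ and $\ip{b}{\alpha}\neq0$. By \eqref{law} and Lemma \ref{displaced}(a),
\begin{equation}\label{same}
\sigma_{1,w}=\sigma_{s,ws}.
\end{equation}
We have $V_s-V=-2\ip{b}{\alpha}t$. The component of degree $n-2$ in the $(s,w)$ entry of \eqref{entry} is therefore
\begin{equation*}
-2\ip{b}{\alpha}\,t\,S^{[n-3]}_{s,w}=\sum_{\beta\in\Phi_+}\frac{\mu_\beta}{2\ip{\beta}{x}^2}\big(\sigma_{ss_\beta,w}-\sigma_{s,ws_\beta}\big).
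\end{equation*}
By \eqref{off}, a root $\beta$ can contribute only if $V\circ s_\beta=V\circ s$. In that case $V_s-V$ vanishes on the mirror of $\beta$, so $\beta=\pm\alpha$, and the contribution is zero by \eqref{same}. Thus $S^{[n-3]}_{s,w}=0$.

Formula \eqref{residue} with $m=n-1$ now gives $S^{[n-1]}_{1,w}=S^{[n-1]}_{s,ws}$ on $t=0$. Subtract the second polynomial of \eqref{eigen} for $(s,ws)$ from the one for $(1,w)$. The result is annihilated by $X-i\lambda$, and on $t=0$ it equals
\begin{equation*}
(z_1-sz_1)\cdot\pd_x\sigma_{1,w}=2\ip{z_1}{\alpha}\,\pd_t\sigma_{1,w}.
\end{equation*}
Here $z_1=-\Omega^{-2}b$, so $\ip{z_1}{\alpha}\neq0$. Lemma \ref{displaced}(b) shows that $\sigma_{1,w}$ is $K_\alpha$-radial.

\emph{Step 3: passage to the blocks.} Identify phase space with $\C^d$ through $\Omega x+i\xi$. By Step 2, the polynomial $\sigma_{1,w}$ is invariant under the unitary group of $K_\alpha\otimes\C$ for every broken root $\alpha$. By the definition of $E_j$ and Lemma \ref{unitary} of Appendix B, it is invariant under the unitary group of each $E_j\otimes\C$. It is thus a polynomial in $h_1,\ldots,h_r$.

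The same applies to each $\gamma_gS$, which satisfies the same equation as $S$. Hence there are polynomials $P_{g,w}$ such that
\begin{equation*}
\sigma_{g,wg}=P_{g,w}(h_1\circ g,\ldots,h_r\circ g),\qquad g\in W,\ w\in G.
\end{equation*}
These entries are annihilated by $X_g$, and they do not all vanish. So $\lambda=0$.

\emph{Step 4: independence of $g$.} Let $\alpha\in E_j$ be any root, with reflection $s$. Setting $\tau=0$ in \eqref{residue} gives $\sigma_{g,wg}=\sigma_{gs,wgs}$ on $t=\tau=0$. On this subspace $h_k\circ gs=h_k\circ g$ for all $k$. If $\dim E_j\geqslant2$, these restrictions are algebraically independent, so $P_{gs,w}=P_{g,w}$. If $\dim E_j=1$, then $\alpha$ is a broken eigenvector and $s$ is central. The same conclusion then follows from \eqref{same}, applied to $\gamma_gS$.

Thus $P_{g,w}=P_w$ does not depend on $g$, and $\sigma$ is the leading symbol of the symmetry $\sum_{w\in G}P_w(\cH_1,\ldots,\cH_r)\,w^{-1}$. Subtracting this symmetry from $S$ lowers the degree, and the proposition follows by induction.
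\end{proof}

\subsection{The general case}
\begin{proof}[Proof of Theorem \ref{main}]
After a translation in $E_0$, the potential of $\cH_0$ has no linear term. Put $\cH'=\cH_1+\cdots+\cH_r$. The algebra $\cR$ is the tensor product of the corresponding algebras for $E_0$ and $E_0^\perp$. Admissibility along a root is a linear condition on one of the two factors. By Proposition \ref{adm}, we therefore have $\cF=\cF(E_0)\otimes\cF(E_0^\perp)$.

Every symmetry lies in this product by Proposition \ref{rat}. By Section 4.1, we can write it as $\sum_kB_k\otimes B'_k$, where the $B_k$ are linearly independent and $[\cH_0,B_k]=\lambda_kB_k$ with $\lambda_k$ real. Then $[\cH',B'_k]=-\lambda_kB'_k$. For each non-zero term, Proposition \ref{noladder} gives $\lambda_k=0$ and $B'_k\in\C[\cH_1,\ldots,\cH_r]\otimes\C G$.

The reverse inclusion is clear. The monomials in the $\cH_j$, multiplied by the elements of $G$, are linearly independent because their leading symbols are.
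\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
Let $d_j=\dim E_j$. The exponents $(k,l)$ in \eqref{basis} for $\cH_0$ are the non-negative points of a lattice of rank $2d_0-\ell$, and this lattice contains $(1,\ldots,1)$. By \eqref{bounds} and Theorem \ref{main}, the products of at most $n$ elements taken from a fixed finite set of symmetries span a space of dimension $O(n^{2d_0-\ell+r})$. This bounds the number of independent symmetries.

The bound is attained by $\cH_1,\ldots,\cH_r$ together with $2d_0-\ell$ operators \eqref{basis} that have $w=1$ and linearly independent exponents. Indeed, their leading symbols are diagonal, with algebraically independent $(1,1)$ entries.

Finally,
\begin{equation*}
2d-(2d_0-\ell+r)=\ell+\sum_{j=1}^r(2d_j-1),
\end{equation*}
and $\ell\geqslant1$ unless $d_0=0$. For $d\geqslant2$, the right-hand side equals $1$ exactly when $r=0$ and $\ell=1$.
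\end{proof}

\section{Conclusion}
We have determined the symmetry algebra of the Dunkl oscillator for all finite reflection groups, all non-zero multiplicities and all confining potentials of degree two. In dimension at least two, superintegrability requires the potential to respect every mirror. When it does, the Schwinger construction gives all the constants of motion unless some multiplicity is an integer. A block on which a reflection is broken keeps only its energy and a finite group, whatever the resonances among the frequencies.

The arguments of Section 3 apply to every polynomial potential, but those of Section 5 use the linearity of the classical flow. We have not treated potentials of higher degree or oscillators in a magnetic field. It would be natural to study the polynomial integrals of the corresponding billiards.

\appendix
\section{Formulas for the gamma factors}
The quotient used in Section 3.3 is
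\begin{equation*}
q(a)=\frac{\chi_{\epsilon'}(a+j)}{\chi_\epsilon(a)}=\frac{\Gamma(a_1)\Gamma(a_2)}{\Gamma(b_1)\Gamma(b_2)},
\end{equation*}
where
\begin{equation*}
a_1=\tfrac{\epsilon\mu-a}{2},\qquad a_2=\tfrac{1-\epsilon\mu-a}{2},\qquad b_1=\tfrac{\epsilon'\mu-a-j}{2},\qquad b_2=\tfrac{1-\epsilon'\mu-a-j}{2}.
\end{equation*}
The two ways of pairing the arguments give these differences:
\begin{equation*}
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|}
\hline
&(a_1-b_1,\ a_2-b_2)&(a_1-b_2,\ a_2-b_1)\\
\hline
\epsilon'=\epsilon&\big(\tfrac j2,\ \tfrac j2\big)&\big(\tfrac{j-1}2+\epsilon\mu,\ \tfrac{j+1}2-\epsilon\mu\big)\\
\epsilon'=-\epsilon&\big(\tfrac j2+\epsilon\mu,\ \tfrac j2-\epsilon\mu\big)&\big(\tfrac{j-1}2,\ \tfrac{j+1}2\big)\\
\hline
\end{array}
\end{equation*}
Each pair has sum $j$. If a pair consists of integers, then $q$ is a rational function of degree $j$, and it is a polynomial when both integers are non-negative. There are three cases.
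\begin{itemize}
\item If $\epsilon\epsilon'=(-1)^j$, then $q$ is rational of degree $j$. It is a polynomial for $j\geqslant0$.
\item If $\epsilon\epsilon'\neq(-1)^j$ and $\mu\in\Z$, then $q$ is rational of degree $j$. It is a polynomial for $j>2|\mu|$.
\item If $\epsilon\epsilon'\neq(-1)^j$ and $\mu\notin\Z$, none of the four differences is an integer, and $q$ has infinitely many poles.
\end{itemize}
In the first two cases, $pq$ is entire exactly when $p$ is divisible by the denominator of $q$, and then $p=0$ or $\deg p+j\geqslant0$. In the third case, $pq$ is entire only for $p=0$. This proves (A1)--(A3).

\section{Two elementary lemmas}
The first lemma is a standard property of Killing tensors; compare \cite{PW}.

\begin{lemma}\label{killing}
Let $\sigma(x,\xi)$ be smooth in $x\in C$ and polynomial in $\xi$. If $(\xi\cdot\pd_x)^N\sigma=0$, then $\sigma$ is a polynomial.
\end{lemma}
\begin{proof}
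We may take $\sigma$ homogeneous of degree $m$ in $\xi$. With $Y=\xi\cdot\pd_x$, we have
\begin{equation*}
Y^{N+1}\pd_{\xi_i}\sigma=\pd_{\xi_i}Y^{N+1}\sigma-(N+1)\pd_{x_i}Y^N\sigma=0.
\end{equation*}
By iteration, each coefficient of $\sigma$ is annihilated by $Y^{N+m}$. All its derivatives of order $N+m$ therefore vanish.
\end{proof}

\begin{lemma}\label{unitary}
If $A$ and $B$ are non-orthogonal subspaces of $\C^d$, then $\mathfrak u(A)$ and $\mathfrak u(B)$ generate the Lie algebra $\mathfrak u(A+B)$.
\end{lemma}
\begin{proof}
For non-orthogonal vectors $a\in A$ and $b\in B$, the matrices $iaa^*$ and $ibb^*$ generate $\mathfrak u(\C a+\C b)$. The generated algebra thus contains $i(a+b)(a+b)^*$. Such pairs are dense in $A\times B$, and these matrices span $\mathfrak u(A+B)$.
\end{proof}

\end{document}
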